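\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\title{Large strong solutions of the planar compressible power-law system\\ and their discontinuous shear-thickening limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compressible barotropic flows with viscous stress $(\mu+|\D u|^{p-2})\D u$ on the two-dimensional torus. For regular vacuum-free data of any size, we prove that a unique strong solution exists for a time at least $c\log p$ when $p$ is large. No barrier on the divergence is added, and $\mu$ may be exponentially small in $p$. The density and the strain rate are bounded uniformly in $p$. As $p\to\infty$ we obtain the thick compressible fluid system with a square integrable Lagrange multiplier, which Bresch, Burtea and Szlenk derived in one dimension. For fixed $\mu>0$ the limit is unique and is approached at an algebraic rate.

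The key estimate is a second-order inequality for the symmetric gradient whose constant does not depend on $p$. It also shows that the stress of the symmetric $p$-Laplace system with $L^2$ data lies in $W^{1,2}_{\rm loc}$, for all $p\ge2$ and in dimensions up to seven.
\end{abstract}

\section{Introduction and main results}

In a concentrated suspension, the viscosity can rise by orders of magnitude when the shear rate crosses a critical value. Near that value the measured flow curves follow power laws with very large exponents \cite{BJ}. This suggests describing discontinuous shear thickening as the limit $p\to\infty$ of a power-law fluid. For incompressible flows the limit was analysed by Rodrigues \cite{Rod}. For compressible ones, the density $\varrho$ and the velocity $u$ solve
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\varrho+\ddiv(\varrho u)=0,\\
&\partial_t(\varrho u)+\ddiv(\varrho u\otimes u)-\ddiv S+\nabla P(\varrho)=0,\\
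&(\varrho,\varrho u)|_{t=0}=(\varrho_0,\varrho_0u_0),
\end{aligned}\right.
\end{equation}
where $P(\varrho)=a\varrho^\gamma$, $a>0$ and $\gamma>1$. We write $\D u=(\nabla u+\nabla u^t)/2$ and use the Frobenius norm for matrices. The power law is
\begin{equation}\label{power}
S=(\mu+|\D u|^{p-2})\D u,
\end{equation}
and its formal limit is the law of a thick fluid,
\begin{equation}\label{thick}
S=(\mu+\pi)\D u,\qquad |\D u|\le1,\qquad \pi\ge0,\qquad \pi(1-|\D u|)=0 .
\end{equation}

Bresch, Burtea and Szlenk \cite{BBS} justified this limit in one dimension, for $\mu=0$ and along a subsequence. Their density bounds come from a maximum principle for the Cauchy stress, which is specific to that dimension. Li, Yang and Zhu \cite{LYZ} extended the result to the line. In several dimensions, \cite{BBS} treats the system without inertia, assumes that the power-law solutions exist, and reaches a variational inequality with no multiplier.

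The main obstacle in several dimensions lies at finite $p$: nothing in \eqref{power} visibly keeps the density away from zero and infinity. Strong solutions are known locally in time \cite{KMN}. Global weak solutions were built for viscosities of exponential growth \cite{Mam}, and for laws containing a barrier that bounds $\ddiv u$ \cite{FLM}. For power laws there are dissipative solutions \cite{AFN,BLS} and steady weak solutions \cite{BS}. The planar large-data theory of Newtonian fluids \cite{VK,DM,FJLL} exploits a linear elliptic structure, notably the effective viscous flux, which \eqref{power} destroys.

We show that in two dimensions a large exponent is by itself enough to control the flow. Throughout, $\T^2=\R^2/\mathbb Z^2$, $Q=(0,T)\times\T^2$, $\|\cdot\|_s$ is the $L^s$ norm in space, and $H(\varrho)=P(\varrho)/(\gamma-1)$.

\begin{de}\label{def}
Let $S$ be given by \eqref{power} with $p\ge4$, or by \eqref{thick}. A \emph{weak solution} is a distributional solution of \eqref{NS} such that
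\[
0\le\varrho\in C_w([0,T];L^\gamma),\quad \varrho u\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}}),\quad u\in L^2(0,T;W^{1,4}),\quad S\in L^1(Q),
\]
and, for almost every $t$,
\begin{equation}\label{energy}
\int_{\T^2}\Bigl(\tfrac12\varrho|u|^2+H(\varrho)\Bigr)(t)+\int_0^t\!\!\int_{\T^2}S:\D u\le E_0:=\int_{\T^2}\Bigl(\tfrac12\varrho_0|u_0|^2+H(\varrho_0)\Bigr).
\end{equation}
A \emph{strong solution} is a solution of \eqref{NS} such that
\[
\varrho,\ 1/\varrho,\ \D u\in L^\infty(Q),\qquad \varrho\in L^\infty(0,T;H^1),\qquad u\in H^1(0,T;L^2),\qquad S\in L^2(Q).
\]
\end{de}

For a strong solution, Korn's inequality gives $u\in L^\infty(0,T;W^{1,s})$ for all $s<\infty$. Hence $\partial_t\varrho$ and $\ddiv S$ belong to $L^2(Q)$, and \eqref{energy} holds with equality.

\bigskip
\noindent{\bf The planar system for large $p$.} Our main result is the following.

\begin{thm}\label{Th1}
Let $q>2$, $\varrho_0\in W^{1,q}(\T^2)$ with $\min\varrho_0>0$, and $u_0\in W^{2,q}(\T^2)$. Fix $K\ge\max\{2,\|\D u_0\|_\infty\}$. There is a constant $C_0$, depending only on $a,\gamma,q,K$ and the data, with the following property. If
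\[
T>0,\qquad p\ge e^{C_0(1+T)},\qquad K^{-p}\le\mu\le K,
\]
then:
\begin{enumerate}
\item System \eqref{NS}--\eqref{power} has a strong solution on $[0,T]$. For some $r>2$ depending on $p$ and $\mu$,
\[
\varrho\in L^\infty(0,T;W^{1,r}),\qquad u\in L^\infty(0,T;W^{2,r}),\qquad\partial_tu\in L^\infty(0,T;L^r).
\]
\item With a constant $C$ independent of $p$ and $\mu$, and with $\omega(t)=\min\{1,pt+K^{-p}\}$,
\begin{equation}\label{unif}
\begin{gathered}
C^{-1}\le\varrho\le C,\qquad |u|\le C,\qquad |\D u|\le 8K^4,\\
\sup_{t\le T}\|\nabla\varrho\|_2^2+\int_0^T\omega\bigl(\|\partial_tu\|_2^2+\|S\|_2^2\bigr)\dd t\le C .
\end{gathered}
\end{equation}
If $|\D u_0|\le1$, this holds with $\omega\equiv1$.
\item If $\gamma\ge2$, it is the only weak solution. For every $\gamma>1$, it is the only weak solution with bounded density.
\end{enumerate}
\end{thm}

\begin{rem}
No smallness is required of the data, and $u_0$ may exceed the limiting shear rate. The theorem covers the law $(\delta^{p-2}+|\D u|^{p-2})\D u$ for every fixed $\delta\in(0,1)$. Its limit is the system of \cite{BBS}, which has no viscosity below the threshold.
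\end{rem}

\begin{rem}
The theorem does not give existence for all time at fixed $p$, and it does not cover $\mu=0$ exactly or dimension three. Our data are also smoother than those of the one-dimensional result in \cite{BBS}.
\end{rem}

\bigskip
\noindent{\bf The limit $p\to\infty$.}

\begin{thm}\label{Th2}
In the setting of Theorem \ref{Th1}, assume $|\D u_0|\le1$ and fix $T>0$. Let $(\varrho_p,u_p)$ be the solutions with viscosities $\mu_p\in[K^{-p},K]$, where $\mu_p\to\mu\ge0$.
\begin{enumerate}
\item Along a subsequence,
\[
\begin{aligned}
\varrho_p&\to\varrho&&\text{in }C([0,T];L^s)\text{ for all }s<\infty,\\
u_p&\to u&&\text{uniformly on }[0,T]\times\T^2,\\
|\D u_p|^{p-2}\D u_p&\rightharpoonup\pi\D u&&\text{weakly in }L^2(Q),
\end{aligned}
\]
where $(\varrho,u)$ is a strong solution of \eqref{NS}, \eqref{thick} with $\pi\in L^2(Q)$.
\item If $\mu_p=\mu>0$, then $(\varrho,u)$ is unique in the classes of Theorem \ref{Th1}(3). Moreover, there are $C$ and $\theta>0$, independent of $p$, such that
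\[
\sup_{t\le T}\bigl(\|\varrho_p-\varrho\|_2^2+\|u_p-u\|_2^2\bigr)+\int_0^T\|\nabla(u_p-u)\|_2^2\dd t\le Cp^{-\theta}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Since $T$ is arbitrary, the thick system with $\mu>0$ has a unique global strong solution. We do not know whether uniqueness holds for $\mu=0$. For comparison, the multiplier of incompressible thick flows is constructed in \cite{RS} as an element of the dual of $L^\infty$. For periodic strain-limiting solids, a stress in $L^1$ is obtained in \cite{BPSS}.
\end{rem}

\bigskip
\noindent{\bf The stationary system in several dimensions.} For the $p$-Laplace system with the full gradient, Cianchi and Maz'ya \cite{CM} proved that an $L^2$ right-hand side gives a stress in $W^{1,2}$. Behn and Diening \cite{BD} list the corresponding statement for the symmetric gradient as unsolved, even locally. The inequality behind Theorem \ref{Th1} gives the local statement in the following range.

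\begin{thm}\label{Th3}
Let $2\le d\le7$, $p\ge2$, and let $\Omega\subset\R^d$ be open. If $u\in W^{1,p}_{\rm loc}(\Omega;\R^d)$ and $\ddiv(|\D u|^{p-2}\D u)\in L^2_{\rm loc}(\Omega)$, then $|\D u|^{p-2}\D u\in W^{1,2}_{\rm loc}(\Omega)$.
\end{thm}

Theorem \ref{Th1} is proved by a continuity argument. Suppose that $|\D u|\le R$. Testing with $\Delta u$ then bounds $\varrho$ in $H^1$ uniformly in $p$ and $\mu$, and Lemma \ref{key} bounds $S$ in $H^1$. In the plane, $H^1$ only just fails to embed in $L^\infty$. We bridge the gap with a Meyers estimate \cite{Mey}, at the price of the square root of the ellipticity ratio, roughly $R^{p/2}$. Since $|S|\ge|\D u|^{p-1}$, this gives $|\D u|\lesssim\sqrt R$, which improves the assumption. The usual second-order estimate controls only $|\D u|^{p/2}$ in $H^1$, and would not close the argument.

Several ideas are borrowed. Gaining integrability above $2$ in planar parabolic systems goes back to Ne\v cas and \v Sver\'ak \cite{NSv}. Tracking that gain against the ellipticity ratio is the method of Kaplick\'y, M\'alek and Star\'a \cite{KMS} for incompressible fluids. Testing with powers of the viscosity comes from De Pascale, Evans and Pratelli \cite{DEP} and from \cite{CM}. Time-weighted acceleration estimates are due to Hoff \cite{Hoff}.

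Section \ref{sec2} proves Theorem \ref{Th1}, Section \ref{sec3} treats the limit, and Section \ref{sec4} the stationary problem. Three auxiliary estimates are proved in the appendix.

\section{Proof of Theorem \ref{Th1}}\label{sec2}

\subsection{An inequality for the viscous stress}

Let $A\in H^1$ be a symmetric matrix field and $v\in H^2$ a vector field. Assume that both are periodic, or that $A$ has compact support. Then
\begin{equation}\label{ibp}
\int\partial_kA:\partial_k\D v=\int\ddiv A\cdot\Delta v .
\end{equation}
For smooth fields both sides equal $-\int A:\D\Delta v$, and the general case follows by density. We also use the pointwise identity
\begin{equation}\label{lap}
\Delta v=2\ddiv\D v-\nabla\tr\D v .
\end{equation}

\begin{lem}\label{key}
Let $2\le d\le7$, and let $\nu:[0,\infty)\to(0,\infty)$ be Lipschitz, nondecreasing and constant near infinity. For $v\in H^2_{\rm loc}$ set $D=\D v$, $\nu=\nu(|D|)$, $S=\nu D$ and $f=\ddiv S$. Then, for every $\varphi\in C_c^\infty$,
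\begin{equation}\label{key1}
\|\varphi\,\nu\nabla D\|_2\le C_d\bigl(\|\varphi f\|_2+\||\nabla\varphi|\,S\|_2\bigr),
\end{equation}
where $C_d$ depends only on $d$. On the torus one may take $\varphi=1$, and moreover
\begin{equation}\label{key2}
\|S\|_2^2\le C_d\|v\|_\infty\|\nu\|_2\|f\|_2 .
\end{equation}
\end{lem}

\begin{proof}
The field $\nu^2D$ is a Lipschitz function of $D$, so it belongs to $H^1_{\rm loc}$. Since $\nu'\ge0$,
\[
\partial_k(\nu^2D):\partial_kD=\nu^2|\nabla D|^2+2\nu\nu'|D|\,\bigl|\nabla|D|\bigr|^2\ge\nu^2|\nabla D|^2 .
\]
Since $f=D\nabla\nu+\nu\ddiv D$, the gradient of $\nu$ can be eliminated from the divergence:
\begin{equation}\label{elim}
\ddiv(\nu^2D)=2\nu f-\nu^2\ddiv D .
\end{equation}
Apply \eqref{ibp} to $A=\varphi^2\nu^2D$. Using $|\Delta v|\le C_d|\nabla D|$, we find
\[
\int\varphi^2\nu^2\bigl(|\nabla D|^2+\ddiv D\cdot\Delta v\bigr)\le C_d\int|\varphi|\,\nu|\nabla D|\,\bigl(|\varphi f|+|\nabla\varphi||S|\bigr).
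\]
By \eqref{lap} and the inequality $|\nabla\tr D|^2\le d|\nabla D|^2$,
\[
\ddiv D\cdot\Delta v=2\bigl|\ddiv D-\tfrac14\nabla\tr D\bigr|^2-\tfrac18|\nabla\tr D|^2\ge-\tfrac d8|\nabla D|^2 .
\]
As $d<8$, this proves \eqref{key1}. On the torus, \eqref{elim} gives
\[
\int\nu^2|D|^2=-\int(2\nu f-\nu^2\ddiv D)\cdot v\le C_d\|v\|_\infty\|\nu\|_2\bigl(\|f\|_2+\|\nu\nabla D\|_2\bigr),
\]
and \eqref{key2} follows from \eqref{key1}.
\end{proof}

\subsection{The approximate system}

Set $R=8K^4$. Let $\chi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\chi(s)=s$ for $s\le R$ and $\chi$ constant on $[2R,\infty)$. Thus $\chi\le2R$ and $s\chi'\le\chi$. For $p\ge4$ put
\[
\nu(s)=\mu+\chi(s)^{p-2},\qquad S(D)=\nu(|D|)D .
\]
The derivative $S'(D)$ is a symmetric operator on symmetric matrices, with eigenvalues $\nu$ and $\nu+|D|\nu'$. They lie between $\mu$ and $\Lambda:=p(2R)^p$. With the absolute constant $c_0$ of the appendix, define
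\begin{equation}\label{eps}
\eps=c_0\mu/\Lambda,\qquad r=2+\eps,\qquad\text{so that}\qquad \eps^{-1}\le c_0^{-1}p\,(2RK)^p .
\end{equation}
We take $p$ large enough that $r\le\min\{q,3\}$.

Let $J$ be the convolution with a smooth, even, nonnegative kernel of mass one. It is self-adjoint and a contraction on every $L^s$. Consider
\begin{equation}\label{app}
\left\{\begin{aligned}
&\partial_t\varrho+\ddiv(\varrho b)=0,\qquad b=Ju,\\
&\varrho(\partial_tu+b\cdot\nabla u)-\ddiv S(\D u)+J\nabla P(\varrho)=0,\\
&(\varrho,u)|_{t=0}=(J\varrho_0,u_0).
\end{aligned}\right.
\end{equation}
With $\A=S'(\D u)$, the time derivative $v=\partial_tu$ formally solves
\begin{equation}\label{eqv}
\varrho(\partial_tv+b\cdot\nabla v)-\ddiv(\A\D v)=g-\nabla J\partial_tP,\qquad
g=-\partial_t\varrho\,(v+b\cdot\nabla u)-\varrho\,(Jv)\cdot\nabla u .
\end{equation}
Let $\bar g(t)$ be the spatial mean of $g$. The right-hand side of \eqref{eqv} equals $\bar g+\ddiv F$, where $F=\nabla\Delta^{-1}(g-\bar g)-(J\partial_tP)\,\mathrm{Id}$. By the Sobolev embedding $W^{1,3/2}\subset L^6$,
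\begin{equation}\label{F}
\|F\|_r\le C\bigl(\|g\|_{3/2}+\|\partial_tP\|_r\bigr).
\end{equation}

\begin{lem}\label{exist}
System \eqref{app} has a solution on $[0,T]$ such that $\varrho>0$, $\varrho\in C^1([0,T];C^\infty)$ and
\[
u\in L^\infty(0,T;W^{2,r}),\qquad v\in L^\infty(0,T;L^r)\cap L^2(0,T;H^1)\cap H^1(0,T;H^{-1}).
\]
It satisfies \eqref{eqv} and the energy identity, and $\nabla u$ is continuous on $[0,T]\times\T^2$.
\end{lem}

\begin{proof}
In this proof the constants may depend on $J$, $p$ and $\mu$. Project the momentum equation onto trigonometric polynomials of degree at most $n$, starting from the Fej\'er mean of $u_0$, and solve the mass equation exactly. A contraction argument gives a local solution.

Since $\int J\nabla P\cdot u=\int\nabla P\cdot b=\frac{\dd}{\dd t}\int H(\varrho)$, the energy identity holds. It bounds $\D u$ in $L^2(Q)$. The mean $\bar u$ of $u$ is controlled by
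\begin{equation}\label{mean}
|\bar u|\int\varrho\le\int\varrho|u|+\|\varrho\|_\gamma\|u-\bar u\|_{\gamma'} .
\end{equation}
Hence $b$ is bounded in $L^2(0,T;C^k)$ for every $k$. It follows that $\varrho$ and $1/\varrho$ are bounded in $L^\infty(0,T;C^k)$, and then so are $b$ and $\partial_t\varrho$. The solution therefore exists on $[0,T]$.

Testing with $\partial_tu$ bounds $u$ in $L^\infty(0,T;H^1)$, so that $\|g\|_2\le C(1+\|v\|_2)$. Also $v(0)$ is bounded in $L^2$, because $u_0\in H^2$. Testing the differentiated equation with $v$ then bounds $v$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Finally, testing the momentum equation with $\Delta u$ and using \eqref{ibp} bounds $u$ in $L^\infty(0,T;H^2)$.

These bounds do not depend on $n$. They give compactness of $u$ in $C([0,T];H^1)$, and we may let $n\to\infty$. The limit has $\D u\in H^1(0,T;L^2)$, so \eqref{app} can be differentiated in time. This gives \eqref{eqv} and $v\in H^1(0,T;H^{-1})$. The value $v(0)\in L^q$ is read from \eqref{app} at $t=0$. Lemma \ref{parab} and \eqref{F} now give $v\in L^\infty(0,T;L^r)$, and Lemma \ref{meyers} gives $u\in L^\infty(0,T;W^{2,r})$. Since $r>2$ and $u\in C([0,T];H^1)$, the gradient of $u$ is continuous.
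\end{proof}

\subsection{Uniform estimates}

Let $T_*\in(0,T]$ be the largest time such that $|\D u|\le R$ on $[0,T_*]\times\T^2$. On this interval $S=S(\D u)$ is given by \eqref{power}. In this subsection, $C$ depends on $a,\gamma,q,K,T$ and the data, but not on $p$, $\mu$, $J$ or $T_*$.

\begin{prop}\label{main}
If $C_0$ is large enough and $p\ge e^{C_0(1+T)}$, then $T_*=T$ and \eqref{unif} holds. The norms in Theorem \ref{Th1}(1) are bounded independently of $J$.
\end{prop}

\begin{proof}
We work on $[0,T_*]$. Write $D=\D u$, $D_t=\partial_t+b\cdot\nabla$ and $\sigma=\log\varrho$.

\paragraph{Bounds for the density.} We have $|\D b|\le R$, and so $|D_t\sigma|=|\ddiv b|\le\sqrt2R$. Together with the energy identity and Korn's inequality, this gives
\begin{equation}\label{basic}
C^{-1}\le\varrho\le C,\qquad \|u\|_{W^{1,6}}+\|b\|_{W^{1,6}}\le C,\qquad\int_0^{T_*}\!\!\int|D|^p\le C .
\end{equation}
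In particular $u$ and $b$ are bounded, and $|\partial_t\varrho|+|\partial_tP|\le C(1+|\nabla\varrho|)$.

\paragraph{The acceleration and the gradient of the density.} Let $\Phi=\int\bigl(\frac\mu2|D|^2+\frac1p|D|^p\bigr)$. Testing the momentum equation with $v$ yields
\begin{equation}\label{acc}
\Phi'+\frac12\int\varrho|v|^2\le C\bigl(1+\|\nabla\varrho\|_2^2\bigr).
\end{equation}

Next we test with $-\Delta u$. By \eqref{ibp}, the viscous term contributes $\int\partial_kS:\partial_kD\ge0$. For the inertial term, \eqref{lap} gives $\Delta u=\ddiv B$ with $B=2D-(\tr D)\,\mathrm{Id}$. This matrix is symmetric and bounded, whereas we have no pointwise bound on $\nabla u$. Since $\nabla D_tu=D_t\nabla u+\nabla u\nabla b$,
\[
-\int\varrho\,D_tu\cdot\Delta u=\frac{\dd}{\dd t}\int\varrho\Bigl(|D|^2-\tfrac12(\tr D)^2\Bigr)+\int\varrho\,B:(\nabla u\nabla b)+\int D_tu\cdot B\nabla\varrho .
\]
For the pressure term we use
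\begin{equation}\label{gradsigma}
D_t\nabla\sigma=-(\nabla b)^t\nabla\sigma-\nabla\ddiv b,
\end{equation}
along with $\nabla P=\gamma P\nabla\sigma$ and $\partial_tP+\ddiv(Pb)=-(\gamma-1)P\ddiv b$. We get
\begin{align*}
-\int J\nabla P\cdot\Delta u&=-\int\nabla P\cdot\nabla\ddiv b\\
&=\frac{\dd}{\dd t}\int\frac\gamma2P|\nabla\sigma|^2+\gamma\int P\Bigl(\nabla\sigma\cdot(\D b)\nabla\sigma+\frac{\gamma-1}2|\nabla\sigma|^2\ddiv b\Bigr).
\end{align*}
Here again only the symmetric part of the gradient appears. Set
\[
Y=\int\Bigl[\frac\gamma2P|\nabla\sigma|^2+\varrho\Bigl(|D|^2-\tfrac12(\tr D)^2\Bigr)\Bigr]\ge C^{-1}\|\nabla\varrho\|_2^2 .
\]
The identities above and \eqref{basic} show that
\begin{equation}\label{Y}
Y'\le C(1+Y)+C\|v\|_2Y^{1/2}.
\end{equation}

Multiply \eqref{acc} by $\omega$ and add \eqref{Y}. By Young's inequality, $Z=1+Y+\omega\Phi$ satisfies
\[
Z'+\frac\omega4\int\varrho|v|^2\le\frac C\omega\,Z+\omega'\Phi .
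\]
The weight was chosen so that
\[
\int_0^T\frac{\dd t}\omega\le T+\log K,\qquad\omega(0)\Phi(0)\le C,\qquad\int_0^{T_*}\omega'\Phi\le\frac{KR^2}2+\int_0^{T_*}\!\!\int|D|^p\le C .
\]
Gronwall's lemma therefore gives
\begin{equation}\label{H1}
\sup_t\|\nabla\varrho\|_2^2+\int_0^{T_*}\omega\|v\|_2^2\le C .
\end{equation}
If $|\D u_0|\le1$, then $\Phi(0)\le K$ and the same argument works with $\omega\equiv1$. In all cases,
\begin{equation}\label{vint}
\int_0^{T_*}\|v\|_2\le C,\qquad\int_0^{T_*}\|v\|_2^2\le CK^p .
\end{equation}

\paragraph{The time derivative.} Test \eqref{eqv} with $v$. By \eqref{basic}, \eqref{H1} and the inequality $\|v\|_4^2\le C\|v\|_2\|v\|_{H^1}$,
\[
\frac12\frac{\dd}{\dd t}\int\varrho|v|^2+\mu\|\D v\|_2^2\le C\bigl(1+\|v\|_2\bigr)\|v\|_{H^1}\le\frac\mu2\|\D v\|_2^2+CK^p\bigl(1+\|v\|_2^2\bigr).
\]
The last step uses Korn's inequality and $\mu\ge K^{-p}$. From \eqref{app} at $t=0$ we have $\|v(0)\|_q\le CpK^p$. We integrate in time using \eqref{vint}, rather than Gronwall's lemma, and obtain
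\begin{equation}\label{v2}
\sup_t\|v\|_2\le CpK^p,\qquad\int_0^{T_*}\|v\|_{H^1}^2\le Cp^2K^{3p}.
\end{equation}

\paragraph{Bounds for the viscous stress.} The field $f=\ddiv S=\varrho D_tu+J\nabla P$ satisfies
\begin{equation}\label{f}
\|f\|_s\le C\bigl(1+\|v\|_s+\|\nabla\varrho\|_s\bigr),\qquad 2\le s\le r .
\end{equation}
We have $\nu\le K+1+|S|$ and $|\nabla S|\le(p-1)\nu|\nabla D|$. Hence Lemma \ref{key} gives
\[
\|S\|_2\le C(1+\|v\|_2),\qquad\|\nabla S\|_2\le Cp\,(1+\|v\|_2).
\]
The first bound and \eqref{H1} complete \eqref{unif} on $[0,T_*]$. Both bounds and \eqref{v2} give
\begin{equation}\label{SH1}
\sup_t\|S\|_{H^1}\le Cp^2K^p .
\end{equation}

\paragraph{Integrability above $2$.} Very crude bounds suffice here, since only their logarithm will matter. We use freely that $p\le K^p$. By Lemma \ref{meyers} and \eqref{f},
\begin{equation}\label{W2r}
\|\nabla^2u\|_r\le CK^p\bigl(1+\|v\|_r+\|\nabla\sigma\|_r\bigr).
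\end{equation}
By \eqref{gradsigma}, $D_t|\nabla\sigma|\le R|\nabla\sigma|+|\nabla\ddiv b|$. Therefore
\[
\frac{\dd}{\dd t}\|\nabla\sigma\|_r\le CK^p\bigl(1+\|v\|_{H^1}+\|\nabla\sigma\|_r\bigr),
\]
and \eqref{v2} gives $\sup_t\|\nabla\varrho\|_r\le e^{CK^p}$.

H\"older's inequality, \eqref{basic} and \eqref{H1} show that
\[
\|g\|_{3/2}\le C(1+\|v\|_{H^1}),\qquad|\bar g|\le C(1+\|v\|_2).
\]
So $\|F\|_{L^2(0,T_*;L^r)}\le e^{CK^p}$ by \eqref{F} and \eqref{v2}, while $\int|\bar g|\dd t\le C$ by \eqref{vint}. We apply Lemma \ref{parab}, then \eqref{W2r}, then $|\nabla S|\le\Lambda|\nabla D|$. The result is
\begin{equation}\label{Lr}
\sup_t\bigl(\|\nabla\varrho\|_r+\|v\|_r+\|\nabla^2u\|_r+\|\nabla S\|_r\bigr)\le e^{CK^p}.
\end{equation}

\paragraph{Upper bound for the strain rate.} Apply Lemma \ref{log} to $S$ with $\log(1/\delta)=C_1K^p/\eps$. By \eqref{eps} and \eqref{Lr}, we can choose $C_1$ independent of $p$ so that $\eps^{-1}\delta^{\eps/r}\|\nabla S\|_r\le1$. Then \eqref{SH1} and \eqref{eps} give
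\[
\|D\|_\infty^{p-1}\le\|S\|_\infty\le C\,(K^p/\eps)^{1/2}\,p^2K^p\le Cp^3\bigl(K^2\sqrt{2R}\,\bigr)^p=Cp^3(R/2)^p .
\]
Consequently
\begin{equation}\label{close}
\|\D u\|_\infty\le\frac R2\,(Cp^3R)^{1/(p-1)}\qquad\text{on }[0,T_*].
\end{equation}

It remains to see how $C$ depends on $T$. The constants in \eqref{basic}, \eqref{acc} and \eqref{Y} are at most $e^{C_2(1+T)}$, with $C_2$ independent of $T$. Gronwall's lemma exponentiates them once, in \eqref{H1}. The later exponentials are all of the form $e^{CK^p}$, and they enter \eqref{close} only through their logarithm. Thus the constant in \eqref{close} is at most $\exp(e^{C_3(1+T)})$, with $C_3$ independent of $T$.

For $C_0$ large and $p\ge e^{C_0(1+T)}$, the right-hand side of \eqref{close} is therefore at most $3R/4$. Since $\D u$ is continuous, $T_*=T$. The last assertion of the proposition is \eqref{Lr}.
\end{proof}

Now fix $p$ and $\mu$, and let $J$ tend to the identity. By \eqref{Lr}, along a subsequence, $\varrho$, $u$ and $\nabla u$ converge uniformly, while $\nabla\varrho$ and $\partial_tu$ converge weakly-$*$ in $L^\infty(0,T;L^r)$. The limit satisfies $|\D u|\le R$, so it solves \eqref{NS}--\eqref{power}. This proves parts (1) and (2) of Theorem \ref{Th1}.

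\subsection{Stability and uniqueness}

We use the relative energy method of \cite{FJN}. In the next statement, each solution may obey either of the laws \eqref{power} and \eqref{thick}.

\begin{prop}\label{stab}
Let $(\tilde\varrho,\tilde u,\tilde S)$ be a strong solution and $(\varrho,u,S)$ a weak solution with the same initial data. Assume that $\gamma\ge2$ or that $\varrho$ is bounded. Put $w=u-\tilde u$, and suppose that
\[
(S-\tilde S):\D w\ge\mu|\D w|^2-e,\qquad\text{where }\ \mu>0,\quad e\ge0,\quad\eta:=\int_Qe\le1 .
\]
Then
\[
\operatorname*{ess\,sup}_{t\le T}\int\bigl(\varrho|w|^2+|\varrho-\tilde\varrho|^2\bigr)+\int_Q|\D w|^2\le C\eta^\theta .
\]
The constants $C$ and $\theta>0$ depend only on $a,\gamma,\mu,T$, the norms of the strong solution in Definition \ref{def}, $\|\nabla u\|_{L^2(0,T;L^4)}$ and, if $\gamma<2$, on $\sup\varrho$.
\end{prop}

\begin{proof}
Let
\[
h=H(\varrho)-H(\tilde\varrho)-H'(\tilde\varrho)(\varrho-\tilde\varrho),\qquad E=\int\Bigl(\tfrac12\varrho|w|^2+h\Bigr).
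\]
Under either assumption, $\varrho\in L^\infty(0,T;L^2)$ and $\|\varrho-\tilde\varrho\|_2^2\le CE$. Also $\varrho u\in L^2(Q)$, since $u\in L^2(0,T;L^\infty)$.

Test the weak momentum equation with $\tilde u$, and the weak mass equation with $\frac12|\tilde u|^2-H'(\tilde\varrho)$. Mollification justifies both choices: these functions lie in $H^1(Q)\cap L^\infty(Q)$, $\tilde u$ is continuous, and the symmetric integrable fields $\varrho u\otimes u$, $S$ and $P(\varrho)\mathrm{Id}$ are paired only with the bounded field $\D\tilde u$. Combine the results with \eqref{energy}, and use
\[
\partial_t\tilde u+\tilde u\cdot\nabla\tilde u=\frac{\ddiv\tilde S}{\tilde\varrho}-\nabla H'(\tilde\varrho),\qquad(\partial_t+\tilde u\cdot\nabla)H'(\tilde\varrho)=-P'(\tilde\varrho)\ddiv\tilde u .
\]
For almost every $t$ this gives
\[
E(t)+\int_0^t\!\!\int(S-\tilde S):\D w\le-\int_0^t\!\!\int\Bigl[\varrho\,w\cdot(\D\tilde u)w+(\gamma-1)h\ddiv\tilde u+\frac{\varrho-\tilde\varrho}{\tilde\varrho}\,\ddiv\tilde S\cdot w\Bigr].
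\]
Hence
\begin{equation}\label{rel}
E(t)+\mu\int_0^t\|\D w\|_2^2\le\eta+C\int_0^t\bigl(E+\|\ddiv\tilde S\|_2E^{1/2}\|w\|_\infty\bigr).
\end{equation}

Korn's inequality and the argument of \eqref{mean} give $\|w\|_{H^1}\le C(\|\D w\|_2+E^{1/2})$. At times when $E>0$, apply Lemma \ref{log} with exponent $4$ and $\delta=\min\{E,1/2\}$. Writing $\ell(E)=1+\log^+(1/E)$, we get
\[
\|w\|_\infty\le C\ell(E)^{1/2}\bigl(\|\D w\|_2+E^{1/2}\bigr)+CE^{1/2}\|\nabla w\|_4 .
\]
The function $\beta=1+\|\ddiv\tilde S\|_2^2+\|\nabla w\|_4^2$ is integrable in time, and \eqref{rel} becomes
\[
E(t)+\frac\mu2\int_0^t\|\D w\|_2^2\le y(t):=\eta+C\int_0^t\beta\,E\,\ell(E).
\]
Since $s\mapsto s\ell(s)$ is increasing, $y'\le C\beta\,y\,\ell(y)$. For $\eta>0$, integrating this inequality gives $y\le C\eta^\theta$ with $\theta=\exp(-C\int_0^T\beta)$. The case $\eta=0$ follows by letting $\eta\downarrow0$.
\end{proof}

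The map $D\mapsto|D|^{p-2}D$ is monotone, so two solutions of \eqref{NS}--\eqref{power} satisfy the hypothesis with $e=0$. This proves part (3) and completes the proof of Theorem \ref{Th1}. \qed

\section{Asymptotic convergence with respect to $p$}\label{sec3}

We prove Theorem \ref{Th2}. Write $D_p=\D u_p$, $\tau_p=|D_p|^{p-2}D_p$ and $S_p=\mu_pD_p+\tau_p$.

\subsection{The limit system}

We use \eqref{unif} with $\omega\equiv1$. The densities are bounded in $L^\infty(Q)$, in $L^\infty(0,T;H^1)$ and in $W^{1,\infty}(0,T;L^2)$. The velocities are bounded in $L^\infty(0,T;W^{1,6})\cap H^1(0,T;L^2)$. The Arzel\`a--Ascoli theorem gives the stated strong convergences along a subsequence. We may also assume that $\partial_tu_p$, $\nabla u_p$, $\nabla\varrho_p$ and $\tau_p$ converge weakly in $L^2(Q)$.

Let $\tau$ be the limit of $\tau_p$, and set $D=\D u$ and $S=\mu D+\tau$. Then \eqref{NS} holds, and $\ddiv S_p\rightharpoonup\ddiv S$ in $L^2(Q)$. By \eqref{energy}, $\|D_p\|_{L^s(Q)}\le T^{1/s-1/p}E_0^{1/p}$ for $s\le p$. Letting $p\to\infty$ and then $s\to\infty$ shows that $|D|\le1$.

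To identify $\tau$ we argue as in \cite{DEP,BBS}. Since $u_p\to u$ strongly,
\[
\int_QS_p:D_p=-\int_Q\ddiv S_p\cdot u_p\longrightarrow\int_QS:D .
\]
By lower semicontinuity of the Newtonian part, $\limsup\int_Q|D_p|^p\le\int_Q\tau:D$. The elementary inequality
\begin{equation}\label{elem}
s^{p-1}\le s^p+1/p,\qquad s\ge0,
\end{equation}
then gives
\[
\int_Q|\tau|\le\liminf\int_Q|D_p|^{p-1}\le\int_Q\tau:D .
\]
As $|D|\le1$, it follows that $\tau:D=|\tau|$ almost everywhere. Thus, wherever $\tau\ne0$, we have $|D|=1$ and $\tau=|\tau|D$. This is \eqref{thick} with $\pi=|\tau|\in L^2(Q)$.

\subsection{Uniqueness and rate of convergence}

Let $\mu_p=\mu>0$. Under \eqref{thick}, $\pi D:(D-D')\ge0$ whenever $|D'|\le1$. So Proposition \ref{stab} applies to two thick solutions with $e=0$, which proves uniqueness.

Next take $(\varrho,u)$ as the strong solution and $(\varrho_p,u_p)$ as the weak one. By \eqref{elem} and \eqref{thick},
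\[
\tau_p:(D_p-D)\ge|D_p|^p-|D_p|^{p-1}\ge-\frac1p,\qquad\pi D:(D-D_p)\ge-\pi\,(|D_p|-1)_+ .
\]
We may therefore choose $e=1/p+\pi(|D_p|-1)_+$. Taylor's formula gives $s^p\ge\frac12p(p-1)(s-1)_+^2$ for $s\ge0$. With \eqref{energy}, this yields
\[
\int_Qe\le\frac Tp+\|\pi\|_{L^2(Q)}\Bigl(\frac{2E_0}{p(p-1)}\Bigr)^{1/2}\le\frac Cp .
\]
By \eqref{unif}, the constants of Proposition \ref{stab} do not depend on $p$. The lower bound on $\varrho_p$ and Korn's inequality then give the stated rate. \qed

\section{The multi-dimensional stationary case}\label{sec4}

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $f=\ddiv(|\D u|^{p-2}\D u)$, and fix a ball $B$ compactly contained in $\Omega$. Define
\[
\nu_n(s)=\bigl(\min\{\max\{s,1/n\},n\}\bigr)^{p-2},\qquad\phi_n(s)=\int_0^s\nu_n(t)\,t\dd t .
\]
Let $u_n$ minimise $\int_B\bigl(\phi_n(|\D v|)+f\cdot v\bigr)$ over $u+H^1_0(B)$, and set $S_n=\nu_n(|\D u_n|)\D u_n$. Then $\ddiv S_n=f$. The map $D\mapsto\nu_n(|D|)D$ is Lipschitz and strongly monotone, so difference quotients give $u_n\in H^2_{\rm loc}(B)$.

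\paragraph{Convergence of the minimisers.} For $n\ge k$,
\[
\int_0^s\min\{t,k\}^{p-2}\,t\dd t\le\phi_n(s)\le\frac{s^p}p+n^{-p}.
\]
The lower bound is convex, is at least $s^2/2-1$, and increases to $s^p/p$ as $k\to\infty$. Comparison with $u$ and Korn's inequality show that $u_n$ is bounded in $H^1(B)$ and that $\int_B\phi_n(|\D u_n|)$ is bounded. By lower semicontinuity and monotone convergence, every weak limit $u_*$ satisfies
\[
\int_B\Bigl(\frac{|\D u_*|^p}p+f\cdot u_*\Bigr)\le\int_B\Bigl(\frac{|\D u|^p}p+f\cdot u\Bigr).
\]
Korn's inequality, applied to the extension of $u_*-u$ by zero, gives $u_*-u\in W^{1,p}_0(B)$. But $u$ is the unique minimiser of this functional in $u+W_0^{1,p}(B)$, so $u_*=u$. Also $|S_n|\le1+p\,\phi_n(|\D u_n|)$, so $S_n$ is bounded in $L^1(B)$.

\paragraph{Bounds for the stress.} Let $0\le\zeta\in C_c^\infty(B)$ and $m=d+2$. We have $|\nabla S_n|\le(p-1)\nu_n|\nabla\D u_n|$, so \eqref{key1} with $\varphi=\zeta^m$ gives
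\[
\|\nabla(\zeta^mS_n)\|_2\le C\bigl(1+\|\zeta^{m-1}S_n\|_2\bigr).
\]
By H\"older's and Sobolev's inequalities,
\[
\|\zeta^{m-1}S_n\|_2\le\|\zeta^mS_n\|_{2+2/d}^{1-1/m}\,\|S_n\|_{L^1(B)}^{1/m}\le C\|\nabla(\zeta^mS_n)\|_2^{1-1/m}.
\]
Thus $S_n$ is bounded in $H^1_{\rm loc}(B)$, and a subsequence converges almost everywhere to some $\bar S\in H^1_{\rm loc}(B)$.

The inverses of the maps $D\mapsto\nu_n(|D|)D$ converge locally uniformly to the inverse of $D\mapsto|D|^{p-2}D$. Hence $\D u_n$ converges almost everywhere, necessarily to its weak limit $\D u$. It follows that $\bar S=|\D u|^{p-2}\D u$.
\end{proof}

\begin{appendices}
\section{Three auxiliary estimates}

These estimates are of a classical type \cite{Mey,NSv,BW}. We prove them because the dependence of the constants is essential above. In the first two, $\A$ is a measurable field of symmetric operators on symmetric matrices with $\mu\le\A\le\Lambda$. Moreover $r=2+\eps$ with $0<\eps\le c_0\mu/\Lambda$, where $c_0\le1/8$ is a small absolute constant.

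\begin{lem}\label{meyers}
Let $u\in H^2(\T^2)$, and let $S\in H^1(\T^2)$ be a symmetric field with $\partial_kS=\A\,\partial_k\D u$ for $k=1,2$. If $f=\ddiv S\in L^r$, then $\|\nabla^2u\|_r\le C\mu^{-1}\|f\|_r$ with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection in $L^2$ onto symmetric gradients of periodic fields. It is a Fourier multiplier of degree zero and is bounded on $L^4$. By interpolation, its norm on $L^r$ is at most $e^{C\eps}$. We have $\Pi S=\D y$ with $\ddiv\D y=f$, so the Calder\'on--Zygmund inequality gives $\|\nabla\Pi S\|_r\le C\|f\|_r$. The field $E=\partial_k\D u$ solves
\[
E=\Pi\bigl(E-\Lambda^{-1}\A E\bigr)+\Lambda^{-1}\partial_k\Pi S .
\]
If $c_0$ is small, the operator $\Pi(1-\Lambda^{-1}\A)$ has norm at most $(1-\mu/\Lambda)e^{C\eps}\le1-\mu/(2\Lambda)$, both on $L^2$ and on $L^r$. The Neumann series gives $\|E\|_r\le C\mu^{-1}\|f\|_r$. Finally, $|\nabla^2u|\le C|\nabla\D u|$ pointwise.
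\end{proof}

\begin{lem}\label{parab}
Let $\varrho$ and $b$ be Lipschitz in $(t,x)$, with $\partial_t\varrho+\ddiv(\varrho b)=0$ and $M^{-1}\le\varrho\le M$. Suppose that $v\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ solves
\[
\varrho(\partial_tv+b\cdot\nabla v)-\ddiv(\A\D v)=\ddiv F+\bar g(t).
\]
Then, with $C$ bounded by a polynomial in $M$,
\[
\sup_{t\le T}\|v\|_r^2\le C\Bigl(1+\|v(0)\|_r^2+\frac1\mu\int_0^T\|F\|_r^2\Bigr)\exp\Bigl(C\int_0^T|\bar g|\Bigr).
\]
\end{lem}

\begin{proof}
For $k>1$ let $m(s)=\min\{(1+s^2)^{1/2},k\}$. Write $m=m(|v|)$ and $\Psi=\int_0^{|v|}m(s)^\eps s\dd s$. Then
\[
|v||\nabla m|\le m|\nabla v|,\qquad m^r+m^\eps|v|\le C(1+\Psi).
\]
Put $X=\|m^{\eps/2}\nabla v\|_2$. Korn's inequality $\|\nabla z\|_2\le\sqrt2\|\D z\|_2$, applied to $z=m^{\eps/2}v$, gives
\[
(1-\tfrac\eps2)X\le\sqrt2\bigl(\|m^{\eps/2}\D v\|_2+\tfrac\eps2X\bigr).
\]
Since $\eps\le1/8$, we deduce $X\le2\|m^{\eps/2}\D v\|_2$. The function $m^\eps v\in L^2(0,T;H^1)$ is an admissible test function, and
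\[
\int\A\D v:\D(m^\eps v)\ge\frac\mu4X^2-\eps\Lambda X^2\ge\frac\mu8X^2 .
\]
With $y=\int\varrho(1+\Psi)$, H\"older's inequality now gives
\[
y'+\frac\mu8X^2\le2\|F\|_r\|m\|_r^{\eps/2}X+C|\bar g|\,y .
\]
Hence $(y^{2/r})'\le C\mu^{-1}\|F\|_r^2+C|\bar g|\,y^{2/r}$. Apply Gronwall's lemma and let $k\to\infty$.
\end{proof}

\begin{lem}\label{log}
For $r=2+\eps\in(2,4]$, $\delta\in(0,1/2]$ and $h\in W^{1,r}(\T^2)$,
\[
\|h\|_\infty\le C\bigl(\log(1/\delta)\bigr)^{1/2}\|h\|_{H^1}+C\eps^{-1}\delta^{\eps/r}\|\nabla h\|_r ,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Start from $|h(x)|\le\|h\|_1+C\int|\nabla h(y)|\operatorname{dist}(x,y)^{-1}\dd y$ and split the integral at distance $\delta$. Outside the ball, the kernel has $L^2$ norm at most $C(\log(1/\delta))^{1/2}$. Inside, its $L^{r'}$ norm is at most $C\eps^{-1}\delta^{\eps/r}$. H\"older's inequality concludes the proof.
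\end{proof}
\end{appendices}

\end{document}
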